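# The three-dimensional $O(n)$ $\phi^4$ model on a strip with surface fields: exact finite-thickness solution and a duality between free and ordered walls in the limit $n\to\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $n\to\infty$ limit of the $O(n)$ $\phi^4$ model on a three-dimensional strip of finite thickness $L$, in the scaling regime, at every temperature and for arbitrary surface fields on the two walls. The self-consistency condition for the potential is replaced by explicit equations for its spectrum, from which the Casimir force is read off. For identical walls we obtain two integral equations with a unique solution. We then show that a Darboux transformation exchanges free and ordered walls without changing the pressure. The strip with one wall of each kind is self-dual: its order-parameter profile obeys $M(z)M(L-z)=\mathrm{const}$, and its Casimir force is repulsive at all temperatures. For $T\le T_c$, the difference between the residual free energies for two free and for two parallel ordered walls is bounded above and below in terms of the mass gap of the free strip. Their low-temperature expansions therefore agree to all orders.

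## 1. Introduction

A medium with long-ranged fluctuations exerts a force on the walls that confine it. Casimir found this effect for the electromagnetic vacuum [1], and Fisher and de Gennes predicted its thermal counterpart near critical points [2]. The critical Casimir force is universal, but its size and even its sign depend on the boundary conditions (see [3] for a review). Three-dimensional strips with a continuous symmetry are particularly difficult, because boundary and finite-size critical behavior occur together with a crossover to two dimensions.

The $n\to\infty$ limit of the $O(n)$ model retains these features. It leads to a Schrödinger operator whose potential $v(z)$ must be found self-consistently. At the bulk critical point, Bray and Moore [4] solved this problem for a single free wall, and Ohno and Okabe [5] for a single ordered wall. Diehl and Rutkevich obtained the scattering data of a single free wall at all temperatures, and the low-temperature asymptotics of the strip with two free walls. These results are collected in [6] and derived in [7, 8]. At general thickness and temperature, the published results known to us are numerical and concern free walls only [9, 10].

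Here we treat finite $L$ analytically and allow the walls to break the symmetry. We obtain four results.

1. For surface fields of any strengths and any relative orientation, self-consistency is equivalent to the spectral equations (14)–(16). They contain the strip of [6] as the zero-field case.
2. For identical walls with any surface field, the force is given by the integral equations (17)–(19). Their solution is unique, and the force is attractive.
3. A strip with one free and one ordered wall is self-dual, Eq. (28). Its force is repulsive at every temperature, Eq. (29).
4. For $T\le T_c$, the scaling functions for two free and for two parallel ordered walls satisfy the two-sided bound (30).

Several of our tools are borrowed. The third-order equation for the resolvent is that of Gel'fand and Dikii [11]. Our generating function is a continuum version of the one used for Neumann's oscillators on a sphere [12], and our quasimomentum is modeled on that of Marchenko and Ostrovskii [13]. For the two-dimensional $\mathbb CP^{N-1}$ model, Nitta and Yoshii [14] noticed that the large-$N$ equations map to the Gross–Neveu gap equation and that both Darboux partners give solutions. What we add to their observation is its action on critical walls in three dimensions and the consequences for the force. Concavity of the free energy was used in [8, 9], and attraction between identical walls is expected from reflection positivity [15].

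Section 2 defines the problem and states our one assumption. Section 3 contains the solution, and Sec. 4 the duality. Section 5 lists what remains open.

## 2. Model, boundary conditions, and background

### 2.1 Hamiltonian and boundary conditions

On the strip $\mathbb R^2\times[0,L]$ with walls $\mathfrak B_1$ and $\mathfrak B_2$, we take

$$
\mathcal H=\int d^3r\Big[\frac12(\nabla\boldsymbol\phi)^2+\frac{\mathring\tau}{2}\phi^2+\frac{g}{4!\,n}\phi^4\Big]+\sum_{j=1}^2\int_{\mathfrak B_j}d^2y\Big[\frac{\mathring c}{2}\phi^2-\sqrt n\,\mathring{\mathbf h}_j\cdot\boldsymbol\phi\Big].\tag{1}
$$

We use the temperature variable $m\propto T-T_c$ of [6], which is the inverse bulk correlation length above $T_c$. We write $x=mL$ and $m_+=\max(m,0)$. In the scaling regime, wall $j$ is described by an index $\sigma_j$ and a vector $\mathbf h_j$.

- For $\sigma_j=0$, it is an ordinary wall with a finite scaled surface field $\mathbf h_j$. We call it *free* if $\mathbf h_j=0$.
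- For $\sigma_j=1$, it is an *ordered* (normal) wall, the limit of an infinite surface field. Only the direction of $\mathbf h_j$ can then be chosen, and $|\mathbf h_j|=2$ in the normalization below.

### 2.2 Self-consistent equations at $n=\infty$

Let $H=-\partial_z^2+v(z)$, and let $z_1=z$ and $z_2=L-z$ be the distances from the walls. We call $v$ *admissible* if it is smooth on $(0,L)$, if

$$
v=\frac{\sigma_j^2-1/4}{z_j^2}+\frac{4m}{\pi^2z_j}+O(z_j^{-1/2})\qquad(z_j\to0),\tag{2}
$$

and if the eigenvalues $\varepsilon_1<\varepsilon_2<\dots$ of $H$ are positive. The eigenfunctions are required to vanish like $z_j^{1/2+\sigma_j}$.

Let $u_j(z,s)$ be the solution of $u''=(v+s)u$ with $u_j\simeq z_j^{1/2+\sigma_j}$. Primes denote $z$-derivatives. Put

$$
W(s)=u_1'u_2-u_1u_2',\qquad \psi_1=\frac{u_2}{W},\qquad\psi_2=\frac{u_1}{W},\qquad R(z,s)=\frac{u_1u_2}{W}.\tag{3}
$$

Then $R$ is the diagonal of the resolvent $G=(H+s)^{-1}$, and $W$ is an entire function of order $1/2$ with simple zeros at $-\varepsilon_\nu$. At wall $j$, we have $\psi_j\simeq z_j^{1/2}\log(1/z_j)$ if $\sigma_j=0$ and $\psi_j\simeq\frac12z_j^{-1/2}$ if $\sigma_j=1$.

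The order parameter is $\langle\boldsymbol\phi\rangle=(n/4\pi)^{1/2}\mathbf M$, where $\mathbf M=\mathbf h_1\psi_1(z,0)+\mathbf h_2\psi_2(z,0)$. With $t$ the squared parallel momentum, the self-consistency condition reads

$$
\rho+M^2=0,\qquad \rho(z)=m+\int_0^\infty\Big[R(z,t)-\frac1{2\sqrt t}\Big]dt .\tag{4}
$$

The first term of (2) is that of [4, 5]. The second was found in [7] for $\sigma_j=0$. It is the same for $\sigma_j=1$, because to first order a term $\alpha/z_j$ shifts $\rho$ at the wall by $-(\pi^2/4-2\sigma_j)\alpha$ and $M^2$ by $-2\sigma_j\alpha$.

**Assumption.** As is done in [6, 8] for free walls, we take for granted that the scaling solution of (4) exists and has the boundary form (2).

We write $p=\sqrt s$ or $p=\sqrt t$ and use standard asymptotic properties of perturbed Bessel operators (see, e.g., [11, 16]). As $s\to\infty$ with $|\arg s|\le\pi-\delta$,

$$
W\simeq\frac1\pi\Big(\frac2p\Big)^{\sigma_1+\sigma_2}e^{pL},\qquad R=\frac1{2p}-\frac{v}{4p^3}+O(p^{-5}).\tag{5}
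$$

The second formula holds at interior points and may be differentiated in $z$. For $t\to\infty$, we have $R=z_jI_{\sigma_j}(pz_j)K_{\sigma_j}(pz_j)[1+o(1)]$ uniformly in $z_j\le L/2$, since the Born series in the subleading terms of (2) has the small parameter $p^{-1}\log p$. Finally, $\varepsilon_\nu\asymp\nu^2$ and $\|u_j(\cdot,-\varepsilon_\nu)\|^2\asymp\nu^{-1-2\sigma_j}$.

### 2.3 Free energy, uniqueness, and Casimir force

Up to ultraviolet subtractions and boundary terms, the free energy $f$ per area and component is

$$
8\pi f=\int_0^\infty\log W(t)\,dt+\int_0^L(mv+\mathbf M'^2+vM^2)\,dz .
$$

Its variation among admissible potentials is

$$
8\pi\,\delta f=\int_0^L\delta v\,(\rho+M^2)\,dz .\tag{6}
$$

Let $v_a$ and $v_b$ be admissible for the same data. Then $\delta v=v_a-v_b=O(\omega)$ with $\omega=(z_1z_2)^{-1/2}$. The difference $\rho_a-\rho_b$ is the diagonal of $-\int G_a\,\delta v\,G_b\,dt$. We use $2G_aG_b\le G_a^2+G_b^2$, the same inequality for $\omega(z)\omega(z')$, and $\int dt\int dz'\,G(z,z';t)^2=R(z,0)$. This gives

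$$
\int\omega\,|\rho_a-\rho_b|\,dz\le\mathrm{const}\int\omega^2\,[R_a(z,0)+R_b(z,0)]\,dz<\infty .\tag{7}
$$

At $s=0$ we also have $\mathbf M_a-\mathbf M_b=-G_b\,\delta v\,\mathbf M_a=-G_a\,\delta v\,\mathbf M_b$. Hence

$$
\begin{aligned}\int\delta v\,(\rho_a+M_a^2-\rho_b-M_b^2)\,dz={}&-\int_0^\infty\mathrm{Tr}(\delta v\,G_a\,\delta v\,G_b)\,dt\\&-\langle\delta v\,\mathbf M_a,G_b\,\delta v\,\mathbf M_a\rangle-\langle\delta v\,\mathbf M_b,G_a\,\delta v\,\mathbf M_b\rangle ,\end{aligned}\tag{8}
$$

which is negative unless $\delta v=0$. Thus $f$ is strictly concave, and the solution of (4) is unique and maximizes $f$.

To find the pressure $P=-\partial_Lf$, insert a slice of thickness $\delta L$ at an interior point. By stationarity, the readjustment of $v$ does not contribute. Per unit $\delta L$, the slice changes $\log W$ by

$$(v+t)R-u_1'u_2'/W=2(v+t)R-\tfrac12R''.$$

It changes the remaining terms by $mv+vM^2-\mathbf M'^2=mv+2vM^2-\frac12(M^2)''$. We remove the large-$t$ terms $p+v/2p$, which are the vacuum energy and the shift of $T_c$, and use (4). The result is

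$$
8\pi P=mv-2E,\qquad E(z)=\int_0^\infty t\Big[R-\frac1{2p}+\frac v{4p^3}\Big]dt .\tag{9}
$$

The bulk free energy is $m_+^3/24\pi$, so the Casimir force is $\mathcal F_C=P+m_+^3/24\pi$. The residual free energy $f_{\rm res}=L^{-2}\Theta$ vanishes at $L=\infty$ and satisfies $\mathcal F_C=-\partial_Lf_{\rm res}$.

## 3. Exact $n=\infty$ solution for arbitrary surface fields

### 3.1 A generating function

The operator $\mathcal L_s=\partial_z^3-4(v+s)\partial_z-2v'$ annihilates products of two solutions of $u''=(v+s)u$. Its kernel therefore consists of the functions $y=k_1\psi_1^2+k_2\psi_2^2+\beta R$. For these,

$$
y'^2-2yy''+4(v+s)y^2=\beta^2-4k_1k_2/W^2 .\tag{10}
$$

We have $\mathcal L_sR(z,t)=4(t-s)R'(z,t)$ and $\mathcal L_sM^2=-4s(M^2)'$. So, for $s\notin[0,\infty)$,

$$
U(z,s)\equiv\int_0^\infty\frac{R(z,t)}{t-s}\,dt-\frac{M^2(z)}s\qquad\text{satisfies}\qquad\mathcal L_sU=4(\rho+M^2)' .\tag{11}
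$$

For the self-consistent potential, $U$ thus lies in the kernel of $\mathcal L_s$.

Two of its three coefficients are fixed by the walls. Near wall $j$, the term $\psi_j^2$ dominates the other two, and $M^2=[h_j^2+o(1)]\psi_j^2$. By the Bessel form of $R$, the integral in (11) behaves as

$$2z_j\int^{1/z_j}\log\frac1{pz_j}\,\frac{dp}p\simeq z_j\log^2z_j$$

if $\sigma_j=0$. It is $O(z_j\log z_j)$, and hence negligible, if $\sigma_j=1$. Therefore

$$
U=\kappa_1\psi_1^2+\kappa_2\psi_2^2+\beta(s)R,\qquad\kappa_j(s)=1-\sigma_j-\frac{h_j^2}s .\tag{12}
$$

Next put $s=-k^2$. Equations (4), (5) and (9) give, at interior points,

$$
U=\frac\pi{2k}-\frac m{k^2}+\frac{\pi v}{4k^3}-\frac E{k^4}+O(k^{-5}).
$$

This holds uniformly up to the cut, since the contour in (11) may be rotated. Let $D=\beta^2-4\kappa_1\kappa_2/W^2$. Inserting the expansion into (10), we find that the terms in $v$ either cancel or combine into $P$:

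$$D=-\Big(\pi-\frac{2m}k\Big)^2-\frac{16\pi^2P}{k^3}+O(k^{-4}).$$

For $\operatorname{Im}s\ge0$ this is

$$
\sqrt D=i\pi+\frac{2m}p+\frac{8\pi P}{p^3}+O(p^{-4}).\tag{13}
$$

### 3.2 Equations for the spectrum

Let $\gamma=\sqrt{\kappa_1\kappa_2}$, which is positive for $s<0$. Define $c_\nu$ by $u_2=c_\nu u_1$ at $s=-\varepsilon_\nu$. With $\dot W=dW/ds$, put

$$
\eta(s)=C-\frac{2\,\mathbf h_1\cdot\mathbf h_2}{W(0)\,s}+\sum_\nu\frac{2\gamma(-\varepsilon_\nu)}{|\dot W(-\varepsilon_\nu)|}\Big(\frac1{\varepsilon_\nu}-\frac1{s+\varepsilon_\nu}\Big).\tag{14}
$$

At an eigenvalue $|\dot W|=\|u_1\|\,\|u_2\|$. The coefficients are therefore $O(\nu)$, and the series converges.

**Result 1.** *An admissible potential solves (4) if and only if there is a constant $C$ such that, for every $\nu$,*

$$
c_\nu^2=\frac{\kappa_2(-\varepsilon_\nu)}{\kappa_1(-\varepsilon_\nu)},\qquad\log\varepsilon_\nu=\lim_{s\to-\varepsilon_\nu}\Big[\eta(s)-\frac{2(-1)^\nu\gamma(s)}{W(s)}\Big],\tag{15}
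$$

*and $\eta(p^2)=2\log p+2m/p+o(1/p)$ as $p\to+\infty$. The pressure is then the next coefficient:*

$$
\eta(p^2)=2\log p+\frac{2m}p+\frac{8\pi P}{p^3}+O(p^{-4}).\tag{16}
$$

The function $W$ is the Hadamard product over the $\varepsilon_\nu$, normalized by (5). The second equation in (15) and Eq. (16) thus involve the eigenvalues alone. The first equation in (15) supplies the norming constants.

*Necessity.* Define $\eta=\beta+\log(-s)$ from (12). We show that it has the form (14).

Since $R(z,s)$ is holomorphic near $[0,\infty)$, so is $U+R\log(-s)+M^2/s$. By (12), $\eta$ is then meromorphic in the whole plane, and it is real on the real axis. The polar part of $\eta R$ at $s=0$ is

$$\frac{h_1^2\psi_1^2+h_2^2\psi_2^2-M^2}s=-\frac{2\,\mathbf h_1\cdot\mathbf h_2\,R}{Ws},$$

with the functions evaluated at $s=0$. This gives the second term of (14).

The function $U$ has no poles on the negative axis. With $r=u_2/u_1$, Eq. (12) therefore requires

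$$\kappa_1r+\kappa_2/r+\beta W=O\big((s+\varepsilon_\nu)^2\big).$$

Write $r=c_\nu+(s+\varepsilon_\nu)r_1(z)+\dots$. Since $r'=-W/u_1^2$, the function $r_1$ is not constant. Its coefficient $\kappa_1-\kappa_2/c_\nu^2$ must vanish, which is the first equation in (15).

By Sturm's theorem, $\operatorname{sgn}c_\nu=(-1)^{\nu-1}$. What remains of the condition is then that $\beta W-2(-1)^\nu\gamma$ has a double zero at $-\varepsilon_\nu$. This fixes the residue of $\eta$ as in (14) and gives the second equation in (15).

For $0\le\arg s\le\pi-\delta$, the functions $\beta^2$ and $D$ differ by exponentially small terms. On the upper edge of the cut $\operatorname{Im}\beta=\pi$, which selects the root (13). Equation (16) follows.

Finally, the difference between $\eta$ and the series (14) is entire. By (12) it is a quotient of entire functions of order at most $1/2$, so its own order is at most $1/2$. It is $O(\log|s|)$ on the imaginary axis, and hence constant by the Phragmén–Lindelöf theorem.

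*Sufficiency.* Let $\hat U$ be the right-hand side of (12) with $\beta=\eta-\log(-s)$. The computations above show that $\hat U-U$ has no cut and no poles. At fixed interior $z$, it has order at most $1/2$ and tends to zero along the imaginary axis, so it vanishes.

By (11), $\rho+M^2$ is then constant. That is, (4) holds with some $m'$ in place of $m$. The derivation of (16) did not use the value of the $1/z_j$ coefficient in (2), so it applies with $m'$. The prescribed $1/p$ term forces $m'=m$. ∎

### 3.3 Identical walls: integral equations

Now let $\sigma_1=\sigma_2$, $\mathbf h_1=\mathbf h_2=\mathbf h$, and $\kappa=\kappa_1=\kappa_2$.

**Result 2.** *There are a number $\mu>0$ and functions $X(q)>0$ and $Y(q)$ on $q>\mu$ such that*

$$
X(q)=qL+\frac{2q}\pi\,\mathrm{PV}\!\!\int_\mu^\infty\frac{Y(q')\,dq'}{q'^2-q^2},\qquad\cot Y(q)=\frac{2q}\pi\,\mathrm{PV}\!\!\int_\mu^\infty\frac{\coth X(q')\,dq'}{q'^2-q^2},\tag{17}
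$$

$$
m=\mu-\int_\mu^\infty(\coth X-1)\,dq .\tag{18}
$$

*Here $|Y|<\pi$, and $Y(q)$ has the sign of $\kappa(q^2-\mu^2)$. The solution is unique in the regularity class specified below. The Casimir force is*

$$
8\pi\mathcal F_C=-\frac{\mu^3-m_+^3}3-\int_\mu^\infty(2q^2-\mu^2)(\coth X-1)\,dq<0 .\tag{19}
$$

*The eigenvalues are $\varepsilon_\nu=\mu^2+k_\nu^2$, where*

$$
k_\nu L+\frac{2k_\nu}\pi\int_\mu^\infty\frac{Y\,dq}{q^2+k_\nu^2}=\pi\nu .\tag{20}
$$

The walls enter only through the branch of $Y$. It is positive for free walls and negative for ordered ones. In a finite field it jumps by $\pi$ at $q^2=\mu^2+h^2$.

*Derivation.* By uniqueness, $v$ is symmetric. In this derivation all functions of $z$ are evaluated at $L/2$. With $u=u_1$, we have $W=2uu'$ and $U'=0$. Put $A=U$ and $B=4(v+s)U-2U''$. Equations (10) and (12) give

$$D=AB,\qquad4u'^2A=\beta W+2\kappa,\qquad u^2B=\beta W-2\kappa .$$

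At the midplane, $R''=2(v+t)R-1/(2R)$ and $(M^2)''=2vM^2$. The definition (11) therefore gives

$$
A=\int_0^\infty\frac{R\,dt}{t-s}-\frac{M^2}s,\qquad B=\int_0^\infty\Big[\frac1{(t-s)R}-4R\Big]dt-4M^2 .\tag{21}
$$

Both functions have positive imaginary part for $\operatorname{Im}s>0$. On the negative axis, $A$ is positive and $B$ is increasing. Moreover, $B=D/A\to-\infty$ as $s\to-\infty$, and $B\to+\infty$ logarithmically as $s\to0^-$. So $D$ has exactly one zero in the cut plane, which we call $-\mu^2$.

At $s=-\varepsilon_1$ we have $u'=0$, and hence $u^2B=-4\kappa<0$. This shows that $\mu^2<\varepsilon_1$.

Since $u'^2A-u^2B/4=\kappa$, we can define holomorphic functions in $\operatorname{Im}s>0$ by

$$
F=\frac{\sqrt A\sqrt B}\pi,\qquad\cosh\frac\Phi2=\frac{u'\sqrt A}{\sqrt\kappa},\qquad\sinh\frac\Phi2=\frac{u\sqrt B}{2\sqrt\kappa},\qquad\Phi(-\mu^2)=0 .\tag{22}
$$

All roots are principal, so $\operatorname{Im}F>0$. Both $F$ and $\Phi$ are positive on $(-\mu^2,0)$ and imaginary on $(-\infty,-\mu^2)$. They satisfy $\cosh\Phi=\beta W/2\kappa$ and $\sinh\Phi=\pi FW/2\kappa$.

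On the positive axis write $\Phi=X+iY$. There $\operatorname{Im}\beta=\pi$, while $W>0$ and $\kappa$ is real. Hence

$$
\sinh X\sin Y=\frac{\pi W}{2\kappa},\qquad F=\frac{\sinh(X+iY)}{\sinh X\sin Y}=\cot Y+i\coth X .\tag{23}
$$

It follows that $X>0$ and that $\sin Y$ has the sign of $\kappa$.

Two observations fix the branch of $Y$. First, $Y\to0$ as $s\to0$. Indeed, $\sinh(\Phi/2)$ tends to zero if $h\neq0$, and to infinity with vanishing argument if $h=0$. Second, at a zero $s=h^2$ of $\kappa$, the function $\sqrt\kappa\,e^{\Phi/2}$ is continuous. It is also nonzero there, because $X>0$ and $\sqrt\kappa\cosh(\Phi/2)=u'\sqrt A\ne0$. Thus $Y$ jumps by $+\pi$ at this point, and the stated branch rule follows.

The variable $q=\sqrt{s+\mu^2}$ maps the upper half-plane onto the first quadrant. Reflection in the imaginary axis extends $\Phi$ and $F$ to $\operatorname{Im}q>0$.

By (13), $F\to i$ at infinity. From $e^\Phi=(\beta+\pi F)W/2\kappa$ and (5), we get $\Phi-qL\to\pm i\pi/2$ outside a narrow sector around the imaginary axis. Inside that sector $e^{\Phi-qL}$ has exponential type by (22), so the Phragmén–Lindelöf theorem gives the same limit. By (21) and (22), the singularities on the real axis are integrable. Cauchy's formula now yields

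$$
\Phi=qL+\frac{2q}\pi\int_\mu^\infty\frac{Y\,dq'}{q'^2-q^2},\qquad F=\frac{2q}\pi\int_\mu^\infty\frac{\coth X\,dq'}{q'^2-q^2}.
$$

The real parts of the boundary values are Eqs. (17).

Let $N_l=\int_\mu^\infty q^l(\coth X-1)\,dq$. Expanding the integral for $F$ gives

$$
\pi F=i\pi+\frac{2(\mu-N_0)}p+\frac{-\mu^3/3+\mu^2N_0-2N_2}{p^3}+\dots
$$

Comparison with (13) proves (18) and (19). The force is negative because $\mu>m_+$.

*Uniqueness.* We call a solution regular if its Cauchy integrals have the following properties, which hold for the solution just constructed.

- They are continuous up to the real $s$-axis, except possibly at $s_0=0$ and $s_0=h^2$.
- At these points, $\Phi=O(\log|s-s_0|)$ and $F=O(|s-s_0|^{-3/4})$.
- At infinity, $\Phi=pL+O(1)$ and $F=i+2m/(\pi p)+O(p^{-3})$.

For any regular solution, $\operatorname{Re}\Phi$ is harmonic in the half-plane $\operatorname{Re}q>0$ slit along $[\mu,\infty)$. It is positive on the slit and zero on the imaginary axis, and hence positive inside. So $\Phi>0$ for $-\mu^2<s<0$. By the Cauchy–Riemann equations, $\Phi/i$ increases from zero along the imaginary $q$-axis. The integral for $F$ shows directly that $F>0$ for $-\mu^2<s<0$ and that $F/i>0$ for $s<-\mu^2$.

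Take two regular solutions with the same $m$, $L$ and walls, labeled so that $\mu_a\le\mu_b$. Closing the contour in the upper half-plane gives

$$
\int_{-\infty}^\infty\operatorname{Im}\big[(F_a-F_b)(\Phi_a-\Phi_b)\big]\,ds=0 .
$$

On $(-\mu_b^2,-\mu_a^2)$ the integrand is $-|F_a|\Phi_b-F_b|\Phi_a|\le0$. On the rest of the negative axis it vanishes. For $s>0$ it equals

$$(\coth X_a-\coth X_b)(X_a-X_b)+(\cot Y_a-\cot Y_b)(Y_a-Y_b).$$

Since $Y_a$ and $Y_b$ lie in the same branch, this is negative unless $\Phi_a=\Phi_b$. The two solutions therefore coincide.

Lastly, $\sinh\Phi=\pi FW/2\kappa$ shows that the zeros of $W$ are the points on the imaginary $q$-axis where $\Phi=i\pi\nu$ with $\nu\ge1$. This is (20). ∎

As a check, let $L\to\infty$ formally at $h=0$. For $m>0$ we get $\mu=m$ and $\eta=2\log(q+m)$. For $m<0$ the measure $(\coth X-1)\,dq$ concentrates at $q=0$, and $\eta=2\log p+2m/p$. On the continuous spectrum, $s=-k^2-m_+^2$, the squared scattering amplitude is $2k/\operatorname{Im}\eta$. For $m=1$ this equals $k/\arctan k$, and for $m=-1$ it equals $k^2/(1+\pi k/2)$. Both agree with [6].

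## 4. Duality between free and ordered walls

### 4.1 The transformation

Label free walls by O and ordered walls by $+$. For the pairs $(\mathrm O,+)$ and $(+,+)$, the latter with parallel orientations, the profile is a scalar $M>0$. Put

$$
a=M'/M,\qquad v=a^2+a',\qquad\tilde v=a^2-a',\qquad\tilde u_j=u_j'-au_j .\tag{24}
$$

The functions $\tilde u_j$ solve the equation with potential $\tilde v$, and $\tilde u_j'=-a\tilde u_j+su_j$. Their Wronskian is $-sW$.

By (2),

$$\partial_{z_j}\log M=\pm\Big[\frac1{2z_j}+\frac{4m}{\pi^2}\Big]+O(z_j^{1/2}),$$

with the upper sign at a free wall and the lower sign at an ordered one. Hence $\tilde v=2a^2-v$ again has the form (2), with the same $m$ and with $\sigma_j$ replaced by $1-\sigma_j$.

At a free wall $\tilde u_j\simeq\pm sz_j^{3/2}/2$, and at an ordered wall $\tilde u_j\simeq\pm2z_j^{1/2}$. These are the regular solutions for $\tilde v$, so $\tilde R=-\tilde u_1\tilde u_2/(sW)$. For $(\mathrm O,+)$ the spectrum is unchanged. For $(+,+)$ one eigenvalue is added at zero, with normalized eigenfunction $\varphi_0\propto1/M$.

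Define $S=R'-2aR=(\tilde u_1u_2+u_1\tilde u_2)/W$. Direct substitution gives

$$
\tilde R'+2a\tilde R=-S,\qquad S'=2s(R-\tilde R),\qquad S^2+4sR\tilde R=1 .\tag{25}
$$

Let $\tilde\rho$ be defined as in (4). In the $(+,+)$ case we first subtract $\varphi_0^2/[t(1+t)]$ from $\tilde R$. This amounts to omitting the contribution $-\varphi_0^2\log\varepsilon$ of the lowest mode. Since $(\partial_z+2a)\varphi_0^2=0$, the first identity in (25) implies

$$
(\partial_z-2a)\rho+(\partial_z+2a)\tilde\rho=0\tag{26}
$$

for every admissible $v$.

Now let $v$ be self-consistent. Then $\rho=-M^2$, so the first term in (26) vanishes. With some constant $b$, we obtain

$$
\tilde\rho=-\frac b{M^2},\qquad\int_0^\infty\Big(S+\frac ap\Big)dt=2am,\qquad m\tilde v-2\tilde E=mv-2E .\tag{27}
$$

The second equation follows from $S+a/p=(\partial_z-2a)(R-1/2p)$. For the third, the second identity in (25) gives

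$$E-\tilde E=\frac12\,\partial_z\!\int_0^\infty\Big(S+\frac ap\Big)dt=ma',$$

while $v-\tilde v=2a'$. The transformation thus preserves the temperature, the form of the self-consistency condition, and the pressure (9).

### 4.2 One free and one ordered wall

**Result 3.** *For $(\mathrm O,+)$ walls and all $m$ and $L$,*

$$
M(z)\,M(L-z)=\frac2{W(0)},\qquad v(z)+v(L-z)=2\Big(\frac{M'(z)}{M(z)}\Big)^2 .\tag{28}
$$

*The force is strictly repulsive. With $a$, $R$ and $S$ evaluated at the midplane, it equals*

$$
8\pi\mathcal F_C=\int_0^\infty\Big[\sqrt{t+a^2}-2tR+aS\Big]dt+\frac{2|a|^3-3ma^2+m_+^3}3 ,\tag{29}
$$

*where the first term is positive and the second is nonnegative.*

*Derivation.* The potentials $\tilde v(z)$ and $v(L-z)$ are admissible for the same pair of walls. By (7), the difference between $\tilde\rho(z)=-b/M(z)^2$ and $\rho(L-z)=-M(L-z)^2$ cannot have a $1/z$ singularity at $z=0$. Hence $b>0$ and $\sqrt b/M\simeq z^{-1/2}$.

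The function $\sqrt b/M$ is a zero-energy solution for $\tilde v$ and is regular at $z=L$. It is therefore the order-parameter profile belonging to $\tilde v$, and (27) says that $\tilde v$ is self-consistent. Uniqueness gives $\tilde v(z)=v(L-z)$ and $M(z)M(L-z)=\sqrt b$. Letting $z\to0$ in $M=2u_1(z,0)/W(0)$ fixes the constant in (28).

At the midplane we now have $R=\tilde R$ and $v=\tilde v=a^2$. The last identity in (25) becomes $S^2+(2pR)^2=1$. By the Cauchy–Schwarz inequality,

$$2tR-aS=p\,(2pR)-aS\le\sqrt{t+a^2}.$$

Equality for all $t$ would require $R=1/(2\sqrt{t+a^2})$. This is impossible, because $R$ is meromorphic in $t$. The integral in (29) is therefore positive.

To evaluate it, we use (9), (27), and

$$\int_0^\infty\Big[\sqrt{t+a^2}-p-\frac{a^2}{2p}\Big]dt=-\frac23|a|^3 .$$

The subtraction terms cancel, and the integral equals $-\frac23|a|^3-2E+2ma^2$. Together with $8\pi P=ma^2-2E$, this proves (29).

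The last term of (29) is clearly nonnegative for $m\le0$. For $m>0$ it equals $(|a|-m)^2(2|a|+m)/3$. ∎

### 4.3 Two free versus two ordered walls

In this subsection $\varepsilon_\nu$ denotes the eigenvalues of the strip with two free walls, and $e_1(x)=L^2\varepsilon_1$.

**Result 4.** *For all $x\le0$,*

$$
\frac{e_1}{8\pi}\le\Theta_{\mathrm{OO}}(x)-\Theta_{++}(x)\le\frac{e_1}{8\pi}\Big(1+\frac{e_1}6\Big).\tag{30}
$$

It is known that $e_1=O(|x|e^{-|x|})$ as $x\to-\infty$ [6, 8]. The two scaling functions therefore differ by $e_1/8\pi$ up to an exponentially small relative error, and their low-temperature expansions agree to all orders. In particular, the expansion of [6] carries over:

$$
\Theta_{++}(x)=-\frac{\zeta(3)}{16\pi}\Big[1+\frac{d_1+2\log|x|}{|x|}+o(|x|^{-1})\Big],\qquad d_1=2\Big[\gamma_{\rm E}+\log\frac4\pi\Big]-1-2\frac{\zeta'(3)}{\zeta(3)} .
$$

At $x=0$, Eq. (30) shows that the Casimir amplitude for ordered walls lies strictly below that for free walls.

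Landau theory has an analogous coincidence below the critical point of the free strip, as one sees by comparing the formulas in [17]. In three dimensions that critical point is absent. Equation (30) measures the resulting discrepancy by the dynamically generated gap.

*Derivation.* Let $v_{\rm O}$ be the solution for two free walls, and let $f$ denote the functional for free walls. Let $\mathcal Z$ be the set of symmetric potentials that have the form (2) with $\sigma_j=0$ and lowest eigenvalue zero. The lowest mode contributes $(\varepsilon-\varepsilon\log\varepsilon)/8\pi$ to $f$, so $f$ extends continuously to $\mathcal Z$.

The transformation (24) maps the symmetric admissible $(+,+)$ potentials bijectively onto $\mathcal Z$. Its inverse is given by $M\propto1/\varphi_0$. Let $v^\circ\in\mathcal Z$ be the image of the $(+,+)$ solution.

*Step 1: $v^\circ$ maximizes $f$ on $\mathcal Z$.* Join two elements of $\mathcal Z$ by interpolating $a$ linearly. Along this path $\delta v=2a\,\delta a+\delta a'$ and $\delta\tilde v=2a\,\delta a-\delta a'$. Let $f_+$ be the functional for ordered walls. Integrating by parts, we get

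$$
\begin{aligned}8\pi(\delta f_+-\delta f)&=\int\big[\delta v\,(\rho+M^2)-\delta\tilde v\,\tilde\rho\big]dz\\&=-\int\delta a\,\big[(\partial_z-2a)(\rho+M^2)+(\partial_z+2a)\tilde\rho\big]dz .\end{aligned}
$$

The last expression vanishes by (26) and $(\partial_z-2a)M^2=0$.

The boundary terms vanish as well. Indeed, $\delta a=O(z_j^{1/2})$, while $\omega|\rho+M^2|$ and $\omega|\tilde\rho|$ are integrable. To see the latter, compare with the respective self-consistent solutions by means of (7). For $\tilde\rho$ this is needed only for the part $t>1$ of the integral, since the part $t<1$ is bounded.

So $f_+$ and $f$ differ by a constant. The claim follows because the $(+,+)$ solution maximizes $f_+$.

*Step 2: bounds on $f[v_{\rm O}]-f[v^\circ]$.* Let $w\in\mathcal Z$, and let $G$ be the resolvent for $v_{\rm O}$. Integrating (6) along the segment from $v_{\rm O}$ to $w$ gives

$$
8\pi\big(f[v_{\rm O}]-f[w]\big)=\int_0^\infty\mathrm{Tr}\,(Q-1-\log Q)\,dt,\qquad Q=1+G^{1/2}(w-v_{\rm O})G^{1/2}.\tag{31}
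$$

Every eigenvalue of $Q$ contributes a nonnegative amount. Using the zero mode of $w$ as a trial function, we see that the lowest eigenvalue is at most $t/(t+\varepsilon_1)$. So (31) is at least

$$\int_0^\infty\Big[\log\Big(1+\frac{\varepsilon_1}t\Big)-\frac{\varepsilon_1}{t+\varepsilon_1}\Big]dt=\varepsilon_1 .$$

For the upper bound, Step 1 allows us to replace $v^\circ$ by $w=v_{\rm O}-\varepsilon_1$. Then (31) equals

$$
\varepsilon_1+\sum_{\nu\ge2}\Big[\varepsilon_1+(\varepsilon_\nu-\varepsilon_1)\log\Big(1-\frac{\varepsilon_1}{\varepsilon_\nu}\Big)\Big]\le\varepsilon_1+\sum_{\nu\ge2}\frac{\varepsilon_1^2}{\varepsilon_\nu}.
$$

For free walls $0<Y<\pi$, so (20) gives $\varepsilon_\nu>\pi^2(\nu-1)^2/L^2$. The last sum is thus at most $\varepsilon_1^2L^2/6$.

*Step 3: dependence on $L$.* The first equation in (27) reads $\tilde\rho+\lambda\varphi_0^2=0$ with a constant $\lambda$. It says that $v^\circ$ is stationary under the constraint that the lowest eigenvalue vanish, with Lagrange multiplier $\lambda$.

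An inserted slice shifts this eigenvalue by $(v^\circ\varphi_0^2-\varphi_0'^2)\,\delta L$. The derivation of (9) therefore applies with $\lambda\varphi_0^2$ in place of $M^2$. By the last equation in (27), it gives $-\partial_Lf[v^\circ]=P_{++}$.

Hence $f[v_{\rm O}]-f[v^\circ]$ and $f^{\rm OO}_{\rm res}-f^{++}_{\rm res}$ have the same $L$-derivative. For $m\le0$ both vanish as $L\to\infty$. For the former this follows from Step 2, because $e_1$ is constant at $m=0$ and decays exponentially for $m<0$. The two differences are therefore equal, and Step 2 yields (30). ∎

## 5. Concluding remarks

Surface fields preserve the structure that makes the $n=\infty$ strip solvable. They only add poles at $s=0$ to the coefficients in (12). This extends the exact spectral description of [6] from one free wall to two walls at any distance with any surface fields. The duality then connects boundary conditions that look unrelated. It determines the sign of the force between a free and an ordered wall, and it transfers the low-temperature results for free walls to ordered ones.

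Several questions remain open. We have assumed, and not proved, that the scaling solution exists with the boundary form (2). For unequal walls, uniqueness is established among the spectral data of admissible potentials, whereas for identical walls it holds for the integral equations themselves. We have not found the Casimir amplitudes in closed form, nor the twist angle at which the force between two ordered walls may change sign.

The identities (25) hold for each parallel momentum separately, so the duality should extend to all $2<d<4$. We have not carried out the boundary analysis that this requires.
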